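\documentclass[fleqn,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\si}{\mathbin{|}}
\newcommand{\h}{\m{h}}
\newcommand{\I}{\m{i}}
\newcommand{\s}{\m{s}}
\newcommand{\A}{\m{A}}
\newcommand{\nil}{\m{nil}}
\newcommand{\AC}{\m{AC}}
\newcommand{\Emb}{\mc{E}\m{mb}}
\newcommand{\emb}{\trianglerighteq}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\nR}[1]{\xrightarrow{#1}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\TT}[1]{\mc{T}(\mc{#1})}
\newcommand{\hgt}{\m{ht}}
\newcommand{\dht}{\m{dh}}
\newcommand{\emp}{\varnothing}
\allowdisplaybreaks

\title{Hydra Battles and Simple Termination}
\author{Claude}
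\date{Autonomous unpublished manuscript}
\keywords{battle of Hercules and Hydra, Buchholz Hydra, term rewriting, simple termination}

\begin{document}

\begin{abstract}
Hirokawa and Middeldorp encoded the Kirby--Paris battle, with all strategies of Hercules, as an AC terminating rewrite system. We determine exactly which battles have such an encoding and which have a simply terminating one. AC symbols are never needed. We also give two small encodings. One for the Kirby--Paris battle is totally terminating, by an interpretation of the least possible order type $\epsilon_0$. The other models all strategies against the Buchholz Hydra, and its termination is not provable in $(\Pi^1_1\text{-CA})+\text{BI}$.
\end{abstract}

\maketitle

\section{Introduction}

In the game of Kirby and Paris~\cite{KP82}, Hydra is a finite tree whose leaves are her heads. Hercules removes one head per stage, and Hydra answers by copying the branch that carried it, more often at every stage. Hercules wins whatever he does, but Peano arithmetic cannot prove this. The Hydra of Buchholz~\cite{B87} has labeled nodes and can also grow in height. For instance, with the head on the right, one move has the effect
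\[
\text{root}-0-1-1 \quad\Longrightarrow\quad \text{root}-0-1-0-1-0
\]

The Kirby--Paris battle has been a test case for termination methods since~\cite{DJ90}. The early term rewrite systems (TRSs) follow one fixed strategy~\cite{DM07,M09,T98}. Hirokawa and Middeldorp~\cite{HM25} found a 14-rule TRS $\mc{H}$ with an AC symbol that produces exactly the legal fights, for all strategies, and is AC terminating on all terms. Their system is not simply terminating, and their proof combines type introduction, semantic labeling and a path order. They list the battle of Buchholz among the topics for further work.

We strengthen their result in three ways.
\begin{enumerate}
\item Replacing one rule of $\mc{H}$ by three gives an encoding of the same battle that is \emph{totally}, hence simply, AC terminating. The proof is a single interpretation in a well-order of type $\epsilon_0$. No encoding admits a smaller type.
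\item The full battle of Buchholz, with all strategies, has an AC terminating encoding with 14 rules.
\item An arbitrary battle has a terminating encoding if and only if its moves are computable and every fight is finite. It has a \emph{simply} terminating encoding if and only if its moves are computable within a Hardy bound below the small Veblen ordinal and every fight remains finite when embedding steps are allowed between the moves. In both cases no AC symbols are needed.
\end{enumerate}
The characterization of simple termination is the main result. Simple termination amounts to termination when symbols may disappear at any moment, so an encoding cannot trust its own computations. We arrange that a corrupted computation either does no harm or leaves a very small term.

Section~\ref{sec:prelim} fixes terminology and states the bounds of Weiermann and Lepper on which we rely. Sections~\ref{sec:kp}, \ref{sec:buchholz} and~\ref{sec:general} contain the three results. Section~\ref{sec:related} compares them with earlier work, and Section~\ref{sec:conclusion} lists open questions. One lemma is proved in the appendix.

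\section{Preliminaries}
\label{sec:prelim}

Signatures and TRSs are finite, and every signature contains a constant. We write $\TT{F}$ for the ground terms over $\mc{F}$, $|t|$ for the size and $\hgt(t)$ for the height of $t$, and $\num{n}$ for the numeral $\s^n(\m{0})$. Some binary symbols, possibly none, may be declared associative and commutative (AC). A TRS $\mc{R}$ is \emph{AC terminating} if ${\to_{\mc{R}/\AC}} = {=_\AC \cdot \to_\mc{R} \cdot =_\AC}$ is well-founded.

The TRS $\Emb$ consists of all rules $f(x_1,\dots,x_k) \to x_i$. The \emph{embedding} relation $\to_\Emb^*$ is denoted by $\emb$ and its strict part by $\rhd$. A TRS $\mc{R}$ is \emph{simply (AC) terminating} if $\mc{R} \cup \Emb$ is (AC) terminating. Simple termination is preserved by disjoint unions and by adding function symbols~\cite{KO92}.

A \emph{well-ordered algebra} has a well-order as carrier and interprets all symbols by functions that are strictly monotone in every argument. The interpretations of AC symbols must be associative and commutative. The algebra is \emph{compatible} with $\mc{R}$ if every rule decreases the value under every assignment, and then $\mc{R}$ is \emph{totally AC terminating}. Strictly monotone functions on a well-order satisfy $f(\dots,x,\dots) \geqslant x$. So $\Emb$ steps do not increase the value, and total AC termination implies simple AC termination.

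\begin{thm}[type introduction, {\cite[Corollary~3.9]{MO00}}]
\label{thm:types}
A many-sorted TRS in which no right-hand side is a variable is AC terminating if and only if its unsorted version is. \qed
\end{thm}

The next definition takes the faithfulness property proved for $\mc{H}$ in~\cite{HM25} as the requirement for all battles.

\begin{defi}
A \emph{battle} consists of a signature $\mc{F}$ containing $\m{0}$ and $\s$, a primitive recursive set of \emph{Hydras} in $\TT{F}$, and relations $\Rightarrow_n$ on Hydras for $n \in \mathbb{N}$. A \emph{state} is a term $\A(t_1,t_2)$ with $t_1, t_2 \in \TT{F}$, where $\A \notin \mc{F}$. We write $\A(\num{n},H) \Rightarrow \A(\num{n+1},H')$ if $H \Rightarrow_n H'$. A TRS $\mc{R}$ over an extension of $\mc{F} \cup \{\A\}$ is an \emph{encoding} of the battle if, for all $n$ and all Hydras $H$ and $H'$,
\[
H \Rightarrow_n H' \quad\iff\quad \A(\num{n},H) \to_{\mc{R}/\AC}^+ \A(\num{n+1},H')
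\]
\end{defi}

We call a function on $\mathbb{N}$ \emph{tame} if it is eventually dominated by a Hardy function whose index is below the small Veblen ordinal (see~\cite{L04}). Primitive recursive functions are tame, tame functions are closed under sum, product and composition, and each is bounded by a monotone one. Tame bounds are tacitly chosen monotone and above the identity. Apart from these standard facts we use only the following theorem. A sequence $t_0, t_1, \dots$ of ground terms is \emph{bad} if $t_j \emb t_i$ holds for no $i < j$. Rewrite sequences of simply (AC) terminating TRSs are bad.

\begin{thm}
\label{thm:WL}
\leavevmode
\begin{enumerate}
\item \textup{(Weiermann~\cite{W94})} For every signature and constant $c$ there is a tame $f$ such that every bad sequence $t_0,\dots,t_\ell$ with $\hgt(t_i) \leqslant m + ci$ for all $i$ satisfies $\ell \leqslant f(m)$.
\item \textup{(Lepper~\cite{L04})} For every tame $f$ there is a simply terminating TRS in which, for all sufficiently large $m$, some ground term of size at most $m$ starts a rewrite sequence of length $f(m)$. \qed
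\end{enumerate}
\end{thm}

By closure under composition it is immaterial whether (2) is stated with size or height.

\begin{lem}
\label{lem:control}
For every signature and tame $g$ there is a tame $h$ such that every bad sequence $t_0,\dots,t_\ell$ with $|t_{i+1}| \leqslant g(|t_i|)$ for all $i < \ell$ satisfies $\ell \leqslant h(|t_0|)$ and $|t_\ell| \leqslant h(|t_0|)$.
\end{lem}

\begin{proof}
Take a TRS for $g$ from Theorem~\ref{thm:WL}(2), with threshold $m^*$. Let $m_0 = \max(|t_0|,m^*)$ and $m_{i+1} = g(m_i)$, so $|t_i| \leqslant m_i$. Choose rewrite sequences $w_{i,0} \to w_{i,1} \to \cdots$ of length $m_{i+1}$ with $|w_{i,0}| \leqslant m_i$. We have $\hgt(w_{i,j}) \leqslant m_i + cj$ for a constant $c \geqslant 1$. With a fresh pairing symbol, list the terms $\langle t_i,w_{i,j} \rangle$ for $i \leqslant \ell$ and $j < m_{i+1}$ in lexicographic order of $(i,j)$. This sequence is bad. The term $\langle t_i,w_{i,j} \rangle$ has index $k = m_1 + \dots + m_i + j$ and height at most $1 + m_0 + ck$. By Theorem~\ref{thm:WL}(1), the total length $m_1 + \dots + m_{\ell+1}$ is bounded by a tame function of $|t_0|$. It exceeds both $\ell$ and $|t_\ell|$.
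\end{proof}

\section{The Kirby--Paris Battle}
\label{sec:kp}

As in~\cite{HM25}, a leaf is written $\h$ and a node with children $H_1,\dots,H_k$ is written $\I(H_1 \si \cdots \si H_k)$, where $\si$ is an AC symbol. In a move $H \Rightarrow_n H'$ a leaf other than the root is removed. If it has a grandparent, what remains of the subtree at its parent is replaced by $n+2$ copies.

\begin{defi}
The TRS $\mc{K}$ consists of the rules
\begin{align*}
\A(n,\I(\h)) &\nR{1} \A(\s(n),\h) &
\m{D}(n,\I(\I(x) \si y)) &\nR{9} \I(\m{D}(n,\I(x)) \si y) \\
\A(n,\I(\h \si x)) &\nR{2} \A(\s(n),\I(x)) &
\m{D}(n,\I(\I(\h \si x) \si y)) &\nR{10} \I(\m{C}(n,\I(x)) \si y) \\
\A(n,\I(x)) &\nR{3} \m{B}(n,\m{D}(\s(n),\I(x))) &
\m{D}(n,\I(\I(\h \si x))) &\nR{11} \I(\m{C}(n,\I(x))) \\
\m{C}(\m{0},x) &\nR{4} \m{E}(x) &
\m{D}(n,\I(\I(\h) \si y)) &\nR{12} \I(\m{C}(n,\h) \si y) \\
\m{C}(\s(n),x) &\nR{5} x \si \m{C}(n,x) &
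\m{D}(n,\I(\I(\h))) &\nR{13} \I(\m{C}(n,\h)) \\
\I(\m{E}(x) \si y) &\nR{6} \m{E}(\I(x \si y)) &
\m{B}(n,\m{E}(x)) &\nR{14} \m{F}(n,\s(\m{0}),x) \\
\I(\m{E}(x)) &\nR{7} \m{E}(\I(x)) &
\m{F}(\s(z),n,x) &\nR{15} \m{F}(z,\s(n),x) \\
\m{D}(n,\I(\I(x))) &\nR{8} \I(\m{D}(n,\I(x))) &
\m{F}(\m{0},n,x) &\nR{16} \A(n,x)
\end{align*}
\end{defi}

Rules 1--13 are taken from $\mc{H}$, whose only other rule is $\m{B}(n,\m{E}(x)) \to \A(\s(n),x)$. Simple termination fails for $\mc{H}$ because a Hydra can be hidden in the counter $n$ and recovered by embedding steps at every stage. Rules 14--16 rebuild the counter from $\m{0}$, so this can happen only once.

\begin{thm}
\label{thm:kp}
The TRS $\mc{K}$ is an encoding of the Kirby--Paris battle and is compatible with a well-ordered algebra of order type $\epsilon_0$. No encoding of this battle is compatible with a well-ordered algebra of smaller type.
\end{thm}

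Let $\oplus$ and $\otimes$ be the natural sum and product on the ordinals below $\epsilon_0$. Put $\iota(\alpha) = \omega^{\alpha+1}$, and let $\|\alpha\|$ be the least $k$ with $\alpha < \iota^k(0)$. The function $\|\cdot\|$ is weakly monotone and $\|\iota(\alpha)\| = \|\alpha\| + 1$. Define
\[
\delta_0(\alpha) = \alpha \qquad\qquad
\delta_\nu(\alpha) = \iota^{2\|\alpha\|}(\nu \oplus \alpha) \quad\text{for $\nu > 0$}
\]
Since $\iota$ is strictly monotone and $\iota(\alpha) > \alpha$, the value $\delta_\nu(\alpha)$ is strictly monotone in both $\nu$ and $\alpha$.

The carrier of the algebra $\mc{A}$ consists of the pairs $(\alpha,a)$ with $\alpha < \epsilon_0$ and $2 \leqslant a < \omega$, ordered lexicographically. Its order type is $\omega \cdot \epsilon_0 = \epsilon_0$. For $x = (\alpha,a)$, $y = (\beta,b)$, $n = (\nu,m)$ and $z = (\kappa,k)$ let
\begin{align*}
\m{0}_\mc{A} &= (0,2) & x \si_\mc{A} y &= (\alpha \oplus \beta,\ ab) \\
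\h_\mc{A} &= (1,2) & \m{C}_\mc{A}(n,x) &= ((\alpha+2) \otimes \omega^\nu \otimes m,\ m+a) \\
\s_\mc{A}(n) &= (\nu,\ m+1) & \m{D}_\mc{A}(n,x) &= (\delta_\nu(\alpha),\ ma^2) \\
\I_\mc{A}(x) &= (\iota(\alpha),\ a+1) & \A_\mc{A}(n,x) &= (\nu \oplus (2 \otimes \delta_\nu(\alpha)) \oplus 1,\ m+a) \\
\m{E}_\mc{A}(x) &= (\alpha+1,\ a+1) & \m{B}_\mc{A}(n,x) &= (\nu \oplus (2 \otimes \alpha),\ m+a) \\
&& \m{F}_\mc{A}(z,n,x) &= (\kappa \oplus \nu \oplus (2 \otimes \delta_\nu(\alpha)) \oplus 1,\ 2k+m+a)
\end{align*}

\begin{lem}
\label{lem:algebra}
$\mc{A}$ is a well-ordered algebra compatible with $\mc{K} \cup \{\m{E}(x) \si y \to \m{E}(x \si y)\}$.
\end{lem}

\begin{proof}
The function $\si_\mc{A}$ is associative and commutative. If the first component of an argument grows, then so does that of the result, whatever happens to the second component. For $\m{C}$ this uses $\omega^{\nu'} > \omega^\nu \otimes m$ for $\nu' > \nu$. If only the second component of an argument grows, then that of the result grows and its first component does not decrease. So all functions are strictly monotone.

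In the following rules the first component decreases. For rules 1 and 2 this follows from $\iota(1) > 1$ and $\iota(\alpha+1) > \iota(\alpha)$. In rule 3 it drops by one, and likewise in rule 14 because $\delta_0(\alpha) = \alpha$. Rule 4 gives $(\alpha+2) \otimes 2 > \alpha + 1$, and rule 5 reduces to $(\alpha+2) \otimes \omega^\nu > \alpha$. Rules 6 and 7 are instances of $\iota(\gamma+1) > \iota(\gamma) + 1$.

In rules 15 and 16 and in the additional rule the first components agree. The second component drops by $1$, by $4$ and by $b-1$, respectively.

In rules 8--13 we put $\beta = 0$ and $b = 1$ if $y$ is absent. The first components of the two sides are $\delta_\nu(\gamma')$ and $\iota(\theta \oplus \beta)$, where $\gamma' = \iota(\gamma \oplus \beta)$ and
\begin{align*}
\gamma &= \iota(\alpha) & \theta &= \delta_\nu(\gamma) && \text{in rules 8 and 9} \\
\gamma &= \omega^{\alpha+2} & \theta &= (\omega^{\alpha+1}+2) \otimes \omega^\nu \otimes m && \text{in rules 10 and 11} \\
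\gamma &= \omega^2 & \theta &= 3 \otimes \omega^\nu \otimes m && \text{in rules 12 and 13}
\end{align*}
Suppose $\nu = 0$. In rules 10--13 we have $\theta < \gamma$, which suffices. In rules 8 and 9 the first components agree, and the second ones satisfy $m((a+1)b+1)^2 > m(a+1)^2b + 1$.

Suppose $\nu > 0$, and let $\eta = \iota^{2\|\gamma\|}(\nu \oplus \gamma')$. From $\|\gamma'\| > \|\gamma\|$ we get $\delta_\nu(\gamma') \geqslant \iota(\omega^{\eta+1})$. In rules 8 and 9 we have $\theta \leqslant \eta$. In rules 10--13 we have $\theta \leqslant \omega^{\gamma'} \otimes \omega^\nu \otimes m \leqslant \omega^\eta \otimes m$. As $\beta \leqslant \eta \leqslant \omega^\eta$, in all cases $\theta \oplus \beta < \omega^{\eta+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kp}]
By~\cite[Section~3]{HM25}, $\mc{H}$ is an encoding, and in rewrite sequences from $\A(\num{n},H)$ its last rule is applied only to whole terms $\m{B}(\num{k},\m{E}(t))$ with $t$ built from $\h$, $\I$ and $\si$. Up to AC, the only thing $\mc{K}$ can do with such a term is to rewrite it to $\A(\num{k+1},t)$ by rules 14--16. So both systems reach the same states, and $\mc{K}$ is an encoding. Lemma~\ref{lem:algebra} provides the algebra.

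Now let any encoding be compatible with a well-ordered algebra whose carrier is an ordinal, and write $[t]$ for the value of $t$. Since $[\num{n+1}] \geqslant [\num{n}]$, a move $H \Rightarrow_n H'$ forces $[H] > [H']$. Let $o(\h) = 0$ and $o(\I(H_1 \si \cdots \si H_k)) = \omega^{o(H_1)} \oplus \dots \oplus \omega^{o(H_k)}$. If Hercules finds his head by always passing to a child of least ordinal, then $o(H')$ is the predecessor of $o(H)$ or converges to $o(H)$ as $n$ grows~\cite{KP82}. Induction on $[H]$ gives $[H] \geqslant o(H)$. Finally, $o$ takes all values below $\epsilon_0$.
\end{proof}

The conclusion of~\cite{HM25} leaves open whether $\mc{H}$ remains AC terminating when rule 6 is replaced by $\m{E}(x) \si y \to \m{E}(x \si y)$. It does.

\begin{cor}
The TRS $\mc{H} \cup \{\m{E}(x) \si y \to \m{E}(x \si y)\}$ is AC terminating.
\end{cor}

\begin{proof}
Give the counters a sort of their own, generated by $\m{0}$ and $\s$. On well-sorted ground terms the last rule of $\mc{H}$ is simulated by rules 14--16. Apply Lemma~\ref{lem:algebra} and Theorem~\ref{thm:types}.
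\end{proof}

\section{The Buchholz Battle}
\label{sec:buchholz}

A \emph{forest} is a finite multiset of trees $D_v a$, where $v \leqslant \omega$ is a label and $a$ is a forest. We write $\emp$ for the empty forest, $+$ for union, and $a \cdot k$ for $k$ copies of $a$. A \emph{context} is a forest with one hole $\Box$ in place of a tree. It is \emph{above} $u$ if all labels on the path to the hole exceed $u$. Hydra is given by the forest of the children of her root.

\begin{defi}[\cite{B87}]
The moves at stage $n$ are, for contexts $K$ and $C$,
\begin{align}
D_0\emp + b &\Rightarrow_n b \tag{B1} \\
K[D_v(D_0\emp + b)] &\Rightarrow_n K[(D_v b) \cdot (n+1)] \tag{B2} \\
K[D_\omega\emp] &\Rightarrow_n K[D_{n+1}\emp] \tag{B3} \\
K[D_v C[D_{u+1}\emp]] &\Rightarrow_n K[D_v C[D_u C[D_0\emp]]]
\quad\text{if $v \leqslant u < \omega$ and $C$ is above $u$} \tag{B4}
\end{align}
\end{defi}

Buchholz requires the children of the root to have label $0$, so that every head can be cut. We do not need this restriction. If all labels are $0$, we get the battle of Section~\ref{sec:kp} with the stages shifted by one.

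We use sorts $\m{N}$, $\m{L}$, $\m{O}$ and $\m{K}$ for numbers, labels, forests and stacks:
\begin{align*}
\m{0} &: \m{N} & \m{w} &: \m{L} & \m{e} &: \m{O} & \nil &: \m{K} \\
\s &: \m{N} \to \m{N} & \m{l} &: \m{N} \to \m{L} & \I &: \m{L} \times \m{O} \to \m{O} & \m{d} &: \m{L} \times \m{O} \times \m{K} \to \m{K}
\end{align*}
and the AC symbol ${\si} : \m{O} \times \m{O} \to \m{O}$. The terms $\m{l}(\num{u})$ and $\m{w}$ are identified with the labels $u$ and $\omega$. Ground terms of sorts $\m{O}$ and $\m{K}$ denote forests and contexts:
\begin{gather*}
\den{\m{e}} = \emp \qquad \den{x \si y} = \den{x} + \den{y} \qquad \den{\I(v,x)} = D_v\den{x} \\
\den{\nil} = \Box \qquad \den{\m{d}(v,y,k)} = \den{k}[D_v\Box + \den{y}]
\end{gather*}
The Hydras are the terms generated, modulo AC, from $\m{e}$ by forming $\I(v,H_1) \si H_2$. Their AC classes correspond bijectively to forests, and we let $H \Rightarrow_n H'$ if $\den{H} \Rightarrow_n \den{H'}$.

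\begin{defi}
The TRS $\mc{B}$ consists of the following rules. The symbols $\A$, $\m{B}$, $\m{C}$, $\m{T}$ and $\m{U}$ have a fifth sort as result sort.
\begin{align*}
\A(n,x) &\nR{1} \m{B}(n,\nil,x) \\
\m{B}(n,k,\I(v,x) \si y) &\nR{2} \m{B}(n,\m{d}(v,y,k),x) \\
\m{B}(n,\m{d}(\m{l}(\m{0}),y,\nil),\m{e}) &\nR{3} \m{U}(n,\nil,y) \\
\m{B}(n,\m{d}(\m{l}(\m{0}),x,\m{d}(v,y,k)),\m{e}) &\nR{4} \m{C}(n,k,n,\I(v,x),y) \\
\m{C}(n,k,\s(m),x,y) &\nR{5} \m{C}(n,k,m,x,x \si y) \\
\m{C}(n,k,\m{0},x,y) &\nR{6} \m{U}(n,k,x \si y) \\
\m{B}(n,\m{d}(\m{w},y,k),\m{e}) &\nR{7} \m{U}(n,\m{d}(\m{l}(\s(n)),y,k),\m{e}) \\
\m{B}(n,\m{d}(\m{l}(\s(u)),y,k),\m{e}) &\nR{8} \m{T}(n,\m{d}(\m{l}(u),y,k),u,\m{d}(\m{l}(\m{0}),y,k),\m{e},\m{w},\m{0}) \\
\m{T}(n,k,u,j,x,\m{w},m) &\nR{9} \m{T}(n,k,u,j,x,\m{l}(\s(\m{0})),\m{0}) \\
\m{T}(n,k,u,j,x,\m{l}(\s(p)),\s(m)) &\nR{10} \m{T}(n,k,u,j,x,\m{l}(p),m) \\
\m{T}(n,k,u,\m{d}(v,y,\m{d}(v',z,j)),x,\m{l}(\s(p)),\m{0}) &\nR{11} \m{T}(n,k,u,\m{d}(v',z,j),\I(v,x) \si y,v',u) \\
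\m{T}(n,k,u,j,x,\m{l}(\m{0}),m) &\nR{12} \m{U}(n,k,x) \\
\m{U}(n,\m{d}(v,y,k),x) &\nR{13} \m{U}(n,k,\I(v,x) \si y) \\
\m{U}(n,\nil,x) &\nR{14} \A(\s(n),x)
\end{align*}
\end{defi}

Move (B4) duplicates a context. Rule 8 achieves this by duplicating the stack that records the path to the head.

\begin{thm}
\label{thm:buchholz}
The TRS $\mc{B}$ is an encoding of the Buchholz battle and is AC terminating on all unsorted terms. Its AC termination is not provable in $(\Pi^1_1\textup{-CA})+\textup{BI}$.
\end{thm}

\begin{lem}
\label{lem:round}
Let $t$ be a ground term of sort $\m{O}$. In a rewrite sequence from $\A(\num{n},t)$, the next term with root $\A$, if any, is $\A(\num{n+1},t')$ with $\den{t} \Rightarrow_n \den{t'}$. If $t$ is a Hydra then so is $t'$, and every move from $\den{t}$ arises in this way.
\end{lem}

\begin{proof}
All steps take place at the root. Rules 1 and 2 produce terms $\m{B}(\num{n},k,x)$ with $\den{k}[\den{x}] = \den{t}$. Any other rule for $\m{B}$ requires $x = \m{e}$, so that the top of the stack is a head. If $t$ is a Hydra then every head can be reached. From here on rewriting is deterministic modulo AC.

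Rules 13 and 14 take $\m{U}(\num{n},k,x)$ to $\A(\num{n+1},t')$ with $\den{t'} = \den{k}[\den{x}]$. Hence rule 3 performs (B1), rules 4--6 perform (B2), and rule 7 performs (B3).

Consider rule 8 with $k = \m{d}(v_1,y_1,\dots\m{d}(v_r,y_r,\nil)\dots)$. Put $C_1 = \Box + \den{y}$ and $C_{i+1} = D_{v_i}C_i + \den{y_i}$. The subtree at the $i$-th ancestor of the head is then $D_{v_i}C_i[D_{u+1}\emp]$. Rules 9 and 10 compare the last two arguments of $\m{T}$. They lead to rule 11 if the former is larger and to rule 12 otherwise. After the $i$-th use of rule 11, the fifth argument denotes $C_i[D_0\emp]$ and the last two are $v_i$ and $u$. So rule 12 is applied for the least $i$ with $v_i \leqslant u$, and the head is replaced by $D_uC_i[D_0\emp]$. This is (B4). If there is no such $i$, then rewriting gets stuck and (B4) does not apply to this head.

Finally, suppose $t$ is a Hydra. By inspection of the rules, the fourth argument of $\m{C}$ always has the form $\I(v,H)$ with a Hydra $H$. All other arguments of sort $\m{O}$ of the root symbol and of $\m{d}$ are Hydras.
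\end{proof}

Buchholz states his termination theorem for the strategy that cuts the rightmost head. We adapt his proof by iterated inductive definitions to all strategies.

\begin{lem}
\label{lem:win}
There is no infinite sequence $a_0 \Rightarrow_{n_0} a_1 \Rightarrow_{n_1} \cdots$ of forests.
\end{lem}

\begin{proof}
Let $\to$ be the closure under contexts of the union of all $\Rightarrow_n$. By recursion on $v \leqslant \omega$, let $W_v$ be the least set $X$ that contains every forest $a$ such that
\begin{enumerate}
\item[(i)] if $a \to a'$ then $a' \in X$, and
\item[(ii)] if $a = C[D_{u+1}\emp]$ with $C$ above $u$, then $u < v$ and $C[z] \in X$ for all $z \in W_u$.
\end{enumerate}
No infinite $\to$ sequence starts in $W_v$. Clearly $\emp \in W_0$, and $W_u \subseteq W_v$ for $u \leqslant v$. Every step in (i) and every decomposition in (ii) of a forest $a + b$ concerns either $a$ or $b$. Hence $W_v$ is closed under $+$, by induction on $a \in W_v$ with a side induction on $b \in W_v$. Moreover $D_v\emp \in W_v$. For $v = 0$ this follows from $\emp \in W_0$, for $v = u+1$ from $W_u \subseteq W_v$, and for $v = \omega$ from $D_{n+1}\emp \in W_{n+1} \subseteq W_\omega$.

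We show by induction on $a \in W_\omega$ that $D_va \in W_v$ for all $v$. We may assume $a \neq \emp$. There are three kinds of steps from $D_va$.
\begin{itemize}
\item The step takes place in $a$. Then the induction hypothesis applies.
\item $a = D_0\emp + b$ and the result is $(D_vb) \cdot (n+1)$. Since $a \to b$ we have $D_vb \in W_v$, and $W_v$ is closed under $+$.
\item $a = C[D_{u+1}\emp]$ with $C$ above $u$, and the result is $D_vC[z]$ for $z = D_uC[D_0\emp]$. As $D_0\emp \in W_u$, the induction hypothesis applies to $C[D_0\emp]$ and gives $z \in W_u$. So it also applies to $C[z]$ and gives $D_vC[z] \in W_v$.
\end{itemize}
This proves (i). A decomposition of $D_va$ as in (ii) has the form $D_vC[D_{u+1}\emp]$ with $u < v$ and $C$ above $u$. The induction hypothesis gives $D_vC[z] \in W_v$ for all $z \in W_u$.

Thus $W_\omega$ contains $\emp$ and is closed under $+$ and all $D_v$. So it contains every forest.
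\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:buchholz}]
By Lemma~\ref{lem:round}, $\mc{B}$ is an encoding. By Theorem~\ref{thm:types}, it suffices to prove AC termination on well-sorted ground terms. Without rule 1, the root symbol can only advance from $\m{B}$ via $\m{C}$ or $\m{T}$ to $\m{U}$ and $\A$. Each of rules 2, 5 and 13 shrinks a fixed argument. Rules 9--11 lexicographically decrease the pair formed by the size of the fourth argument and the label in the sixth. So an infinite rewrite sequence passes through $\A$ infinitely often, contradicting Lemmata~\ref{lem:round} and~\ref{lem:win}.

By~\cite[Theorem~III]{B87}, $(\Pi^1_1\text{-CA})+\text{BI}$ does not prove that cutting the rightmost head at stages $1, 2, \dots$ kills all Hydras $D_0D_\omega \cdots D_\omega\emp$. Lemma~\ref{lem:round} turns these fights into rewrite sequences by an elementary argument, so the theory cannot prove AC termination of $\mc{B}$.
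\end{proof}

Simple termination is impossible for this battle. The move in the introduction is $D_0D_1D_1\emp \Rightarrow_n D_0D_1D_0D_1D_0\emp$. For suitable terms $H$ and $H'$ denoting these forests we have $\A(\num{n+1},H') \emb \A(\num{n},H)$, so every encoding has a cycle with $\Emb$.

\section{Arbitrary Battles}
\label{sec:general}

A battle is \emph{computable} if a Turing machine, given a state $p$, lists all $q$ with $p \Rightarrow q$ and halts. It is \emph{tame} if this is possible in a time that is tame in $|p|$.

\begin{thm}
\label{thm:plain}
A battle has an AC terminating encoding if and only if it is computable and $\Rightarrow$ is well-founded. In that case it has a terminating encoding without AC symbols.
\end{thm}

\begin{thm}
\label{thm:simple}
A battle has a simply AC terminating encoding if and only if it is tame and ${\Rightarrow} \cdot {\emb}$ is well-founded on states. In that case it has a simply terminating encoding without AC symbols.
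\end{thm}

\begin{proof}[Proof of necessity]
For an encoding $\mc{R}$ we have ${\Rightarrow} \subseteq {\to_{\mc{R}/\AC}^+}$, which gives both well-foundedness conditions. The relation $\to_{\mc{R}/\AC}$ is finitely branching. So if it is well-founded, we can list the successors of a state by generating all its reducts. If $\mc{R}$ is simply AC terminating, its rewrite sequences are bad, and each step increases the size at most by a constant factor. Lemma~\ref{lem:control} then gives a tame bound on the size of all reducts, and hence on the time of the search.
\end{proof}

The rest of this section proves sufficiency. We divide signatures into \emph{control} and \emph{data} symbols. A \emph{program} is a TRS whose rules, called \emph{instructions}, have on both sides a control symbol applied to data terms. A \emph{configuration} is a control symbol applied to ground data terms, the contents of its \emph{registers}. One instruction can match, copy, compare and assign registers. Control symbols provide sequencing, choice and loops, so we describe programs in words. Lists are built with fresh data symbols $:$ and $\nil$. Subprograms initialize their own work registers.

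A program may come with a simply terminating \emph{background} TRS $\mc{S}$ over the data symbols. A \emph{run} is a sequence of configurations connected by instructions and $\mc{S}$ steps. A \emph{lossy run} may also contain \emph{losses}, that is, $\Emb$ steps inside registers. The \emph{length} of a run is the number of instructions executed.

\begin{lem}
\label{lem:layers}
If a program $\mc{P}$ with background $\mc{S}$ has no infinite lossy run from any configuration, then $\mc{P} \cup \mc{S}$ is simply terminating.
\end{lem}

\begin{proof}
We may assume that list symbols are among the data symbols. Consider rewriting with $\mc{P} \cup \mc{S} \cup \Emb$. Call a ground term \emph{good} if all its subterms with a control symbol at the root are terminating. Subterms and reducts of good terms are good. We map good terms to data terms:
\[
\phi(t) = \begin{cases}
f(\phi(t_1),\dots,\phi(t_k)) & \text{if $t = f(t_1,\dots,t_k)$ with a data symbol $f$} \\
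\phi(u_1) : \cdots : \phi(u_r) : \nil & \text{otherwise}
\end{cases}
\]
where $u_1,\dots,u_r$ are the one-step reducts of $t$. This is well-defined because $t$ is terminating in the second case. If $t$ is good and $t \to t'$ then $\phi(t) \to_{\mc{S} \cup \Emb}^+ \phi(t')$. Indeed, a step at or below a control symbol is mirrored by selecting a list element, and any other step by the same rule. Hence good terms are terminating.

Suppose there is a non-terminating ground term, and take a smallest one. It has a control symbol at the root and good arguments. Along an infinite rewrite sequence the arguments remain good, so no $\Emb$ step occurs at the root. Applying $\phi$ to the arguments gives an infinite lossy run.
\end{proof}

We use three basic constructions.

\emph{Clocks.} A program is \emph{clocked} by an additional register $w$ if every instruction also replaces the term in $w$ by one of its arguments. All runs of length at most $\hgt(w)$ remain possible. From any configuration, the length of a lossy run is at most $\dht(w)$, the maximal length of an $\mc{S} \cup \Emb$ sequence from $w$.

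\emph{Guessing.} The program $\m{Guess}_\mc{G}$ starts with the empty list, repeatedly performs
\[
x_1 : \cdots : x_k : Y \;\mapsto\; f(x_1,\dots,x_k) : Y \qquad (f \in \mc{G})
\]
and finally outputs the first element. Every $t \in \TT{G}$ is the output of a run of length $|t| + 2$. Losses only shrink or discard elements, or make the last remaining one inaccessible. So the output of a lossy run of length $r$ is an $\mc{S} \cup \Emb$ reduct of a term in $\TT{G}$ of size at most $r - 2$.

\emph{Turing machines.} With a fresh unary symbol $\hat{f}$ for each $f \in \mc{G}$, the instructions
\[
(f(x_1,\dots,x_k) : Y,\ W) \;\mapsto\; (x_1 : \cdots : x_k : Y,\ \hat{f}(W))
\]
convert a list of terms over $\mc{G}$ into a word. The conversion starts with $W = \nil$ and ends when the list is empty. The reversed instructions convert the word back. Two registers with words hold the tape of a Turing machine to the left and right of the head, and transitions become instructions.

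\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:plain}]
Let $\mc{P}$ convert its input $t_1 : t_2 : \nil$ into a word, compute the successors of $\A(t_1,t_2)$, choose one of them, say $\A(u_1,u_2)$, and convert back to output $u_1, u_2$. It gets stuck if there is no successor or if $t_1$ or $t_2$ is not in $\TT{F}$. For every input, the runs of $\mc{P}$ from its start have bounded length.

The encoding has $\A$ as a control symbol. From $\A(t_1,t_2)$ it starts $\mc{P}$, keeping $t_1$, $t_2$ and two registers $k$ and $c$, initially $\m{0}$. Each instruction of $\mc{P}$ removes one $\s$ from $c$. When $c = \m{0}$, both registers are set to $\s(k)$ and $\mc{P}$ is restarted on $t_1, t_2$. An output $u_1, u_2$ leads to $\A(u_1,u_2)$. Consecutive configurations with root $\A$ are related by $\Rightarrow$, and all moves arise. Since $\Rightarrow$ increments the counter, this is an encoding.

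Consider an infinite run from any configuration that avoids $\A$. As $c$ shrinks between restarts, there are infinitely many restarts. After the $i$-th one, $\mc{P}$ executes at least $i$ instructions from its start, always on the same input. This is impossible. So an infinite run would visit $\A$ infinitely often, contradicting the well-foundedness of $\Rightarrow$. Theorem~\ref{thm:types}, with one sort for data and one for configurations, gives termination on all terms.
\end{proof}

For Theorem~\ref{thm:simple} we need three subprograms. The first performs a test whose answer can be wrong only if its input is damaged.

\begin{lem}
\label{lem:check}
Let $Q \subseteq \TT{G}$ be decidable in linear space, where $\mc{G}$ contains no background symbol. There is a program $\m{Check}$ with a register $x$ that it never assigns, such that for $x \in \TT{G}$:
\begin{enumerate}
\item if $x \in Q$, some run of length at most exponential in $|x|$ completes;
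\item if a lossy run completes without a loss in $x$, then $x \in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Set three work registers to $x : \nil$, $\nil$ and $\nil$. Convert the list into a word, and run a linear bounded automaton for $Q$ that restores its input and head position before accepting. Convert the word back. Finally, test in one instruction that the work registers again contain $x : \nil$, $\nil$ and $\nil$. Statement (1) is clear.

For (2), count the occurrences of symbols other than $:$ in the work registers. Instructions between the first and the last preserve this number, and every loss in these registers decreases it. If $x$ is unchanged, the number is $|x| + 3$ at both ends. So the computation was free of losses and $x \in Q$.
\end{proof}

The second subprogram supplies large clocks.

\begin{lem}
\label{lem:fuel}
For every tame $f$ there are a tame $e$ and a program $\m{Fuel}_f$, with a background over fresh symbols, that has no infinite lossy run from any configuration and satisfies the following. On input $t_1, t_2 \in \TT{F}$ with $m = |\A(t_1,t_2)|$,
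\begin{enumerate}
\item some run outputs a term $w$ with $\hgt(w) \geqslant f(m)$;
\item the output $w$ of every lossy run satisfies $\dht(w) \leqslant e(m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r = \hgt(t_1 : t_2)$. Then $m \leqslant a^r$ for a constant $a$. As background take a TRS $\mc{S}$ over a fresh signature $\mc{G}$ from Theorem~\ref{thm:WL}(2) for the function $k \mapsto 2^{2^{2^{f(a^k)}}}$. The terms in a rewrite sequence of $\mc{S}$ are distinct, and the number of terms of bounded height is at most doubly exponential in the bound. So there is a $c$ such that, for all $k \geqslant c$, some term of size at most $k$ has a reduct of height at least $f(a^k)$.

The program runs $\m{Guess}_\mc{G}$ clocked by $\s^{c+2}(t_1 : t_2)$. Taking $k = r + c$ gives (1). Every output of a lossy run is an $\mc{S} \cup \Emb$ reduct of a term in $\TT{G}$ of size at most $m + c$. So (2) follows from Lemma~\ref{lem:control}.
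\end{proof}

The third subprogram produces numerals slowly, and losses cannot speed it up. It is constructed in the appendix.

\begin{lem}
\label{lem:slow}
For every tame $g$ there are a tame $h$ and a program $\m{Slow}_g$, without input or background, such that
\begin{enumerate}
\item every numeral $\num{j}$ is the output of a run of length at most $h(j)$;
\item the output of every lossy run is a numeral $\num{j}$, and that run has length at least $g(j)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:simple}]
Let $M$ list successors in tame time $f$. In particular, $p \Rightarrow q$ implies $|q| \leqslant f(|p|)$. The relation ${\Rightarrow} \cup {\rhd}$ on states is well-founded, so its sequences are bad. Write $\succcurlyeq$ for its reflexive and transitive closure. By Lemma~\ref{lem:control} there is a tame $d$ such that
\[
\mu(p) = \max\{\,|p'| \mid p \succcurlyeq p'\,\}
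\quad\text{satisfies}\quad |p| \leqslant \mu(p) \leqslant d(|p|)
\]
Let $Q$ be the set of terms $\langle t_1,t_2,u_1,u_2,b \rangle$, with a fresh root symbol and components in $\TT{F}$, such that $M$ on input $\A(t_1,t_2)$ halts within $|b|$ steps and lists $\A(u_1,u_2)$. This set is decidable in linear space.

The encoding is a program with $\A$ as a control symbol, together with its background. The background is the disjoint union of those of two $\m{Fuel}$ programs. From $\A(t_1,t_2)$ the program executes the following \emph{round}.
\begin{enumerate}
\item[(a)] Compute $w_1$ by $\m{Fuel}_{f_1}$ and $w_2$ by $\m{Fuel}_{f_2}$ from $t_1, t_2$.
\item[(b)] Clocked by $w_1$, guess $u_1, u_2, b \in \TT{F}$ and set $x$ to $\langle t_1,t_2,u_1,u_2,b \rangle$.
\item[(c)] Clocked by $w_2$, run $\m{Slow}_g$, executing $\m{Check}$ on $x$ before each of its instructions. Let $y$ be the output.
\item[(d)] Clocked by $y$, guess $v_1, v_2 \in \TT{F}$.
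\item[(e)] In one instruction, test that $v_1$ and $v_2$ are the third and fourth components of $x$, and pass to $\A(v_1,v_2)$.
\end{enumerate}

The parameters are chosen in the following order. Let $f_1(m) = 2f(m) + 7$. By Lemma~\ref{lem:fuel}(2) there is a tame $e$ such that $|x| \leqslant e(|p|)$ in every lossy round from a state $p$. Let $g(j) = e(d(j))$. Finally, by Lemmata~\ref{lem:check}(1) and~\ref{lem:slow}(1), there is a tame $f_2$ such that $f_2(m)$ instructions suffice for (c) to output any $\num{j}$ with $j \leqslant f(m) + 3$, whenever $x \in Q$ and $|x| \leqslant e(m)$.

If $p \Rightarrow q$, then a round without losses leads from $p$ to $q$: choose $|b| = f(|p|)$ and $j = |q| + 3$. Conversely, every round completes $\m{Check}$ at least once, so a round without losses from $p$ to $q$ implies $p \Rightarrow q$. Hence we have an encoding.

Now consider a lossy round from a state $p$ to $q$. By (d), $q$ is a state. We claim that
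\begin{equation}
p \succcurlyeq \cdot \Rightarrow \cdot \succcurlyeq q
\qquad\text{or}\qquad \mu(q) < \mu(p) \tag{$*$}
\end{equation}
Suppose some execution of $\m{Check}$ has no loss in $x$. By Lemma~\ref{lem:check}(2), the content of $x$ at that time is in $Q$ and so describes a move $p' \Rightarrow q'$. After (b) the register $x$ changes only by losses. Hence $p \emb p'$ and $q' \emb q$, which gives the first alternative.

Otherwise every execution of $\m{Check}$ shrinks $x$. Then $\m{Slow}_g$ executes fewer than $e(|p|)$ instructions. If its output is $\num{j}$, Lemma~\ref{lem:slow}(2) gives $e(d(j)) < e(|p|)$, and thus $d(j) < |p|$. The clock in (d) ensures $|q| \leqslant j$. So $\mu(q) \leqslant d(j) < |p| \leqslant \mu(p)$, which proves $(*)$.

Suppose there is an infinite lossy run from some configuration. It contains infinitely many instructions, since the background is simply terminating. All loops within a round are clocked, so the run visits $\A$ infinitely often. The first complete round ends in a state, whatever it started from, because $v_1$ and $v_2$ are guessed from scratch. All later rounds satisfy $(*)$. Neither these rounds nor the losses between them increase $\mu$. So from some point on only the first alternative occurs, contradicting the well-foundedness of ${\Rightarrow} \cup {\rhd}$. By Lemma~\ref{lem:layers} the encoding is simply terminating.
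\end{proof}

\begin{cor}
Suppose the successors of a state can be listed primitive recursively, and every move decreases Hydra in a fixed well-founded order that contains $\rhd$. Then the battle has a simply terminating encoding without AC symbols. \qed
\end{cor}

The order may for instance be a lexicographic path order on ordinal notations. Theorems~\ref{thm:plain} and~\ref{thm:simple} also remove AC from the two concrete battles. With all strategies allowed, the Kirby--Paris battle has a simply terminating encoding without AC symbols, and the Buchholz battle has a terminating one.

\section{Related Work}
\label{sec:related}

The first TRS for the Kirby--Paris battle is due to Dershowitz and Jouannaud~\cite{DJ90}; see Dershowitz and Moser~\cite{DM07} and Moser~\cite{M09} for its correction and analysis. Touzet~\cite{T98} obtained total termination for one strategy and Hydras of bounded height. Combining ordinals with natural numbers in an interpretation, as we do in Section~\ref{sec:kp}, goes back to her proof. Such proofs were automated in~\cite{ZWM15}, and Saito and Hirokawa~\cite{SH26} recently gave a new proof for her system. The notion of a faithful encoding of all strategies, and thirteen of the sixteen rules of $\mc{K}$, come from~\cite{HM25}.

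Okada and Takahashi~\cite{OT19} prove termination of a Buchholz-style game, formulated with second-order patterns, using ordinal diagrams. Endrullis, Klop and Overbeek~\cite{EKO21} discuss the Buchholz Hydra as being beyond their path order. We know of no earlier finite first-order encoding of it. The stacks in $\mc{B}$ and in the appendix are Huet's zippers~\cite{H97}.

Theorem~\ref{thm:plain} is close to classical results on machines that halt from every configuration~\cite{D56} and on complete TRSs for computable algebras~\cite{BT95}, and its proof uses standard means. Lepper~\cite{L04} simulates battles below the small Veblen ordinal by totally terminating TRSs in order to obtain long derivations. His thesis~\cite{L01} also treats computability by means of simplification orders. Theorem~\ref{thm:simple} uses his lower bound as a black box. The additional difficulty is that the battle is arbitrary and the result of each move, possibly corrupted, is the input of the next.

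Several tools in Section~\ref{sec:general} are borrowed. The map $\phi$ follows a modularity argument of Gramlich~\cite{G94}. Exposing losses by a size-preserving computation, and running a long computation backwards, are known from lossy counter and channel systems~\cite{CS08,M03}.

\section{Conclusion}
\label{sec:conclusion}

We characterized the battles that have terminating encodings and those that have simply terminating ones. The Kirby--Paris battle even has a totally AC terminating encoding of optimal order type. The Buchholz battle has a terminating encoding but no simply terminating one.

We do not have a characterization for total termination. The proof of Theorem~\ref{thm:simple} bounds the number of errors by the size of a term, whereas a decrease in a total order need not reduce the size. The general construction also yields large systems. It would be useful to have a small simply terminating encoding of the Kirby--Paris battle without AC symbols as a benchmark for termination tools.

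\appendix

\section{Proof of Lemma~\ref{lem:slow}}

We first turn the TRS of Theorem~\ref{thm:WL}(2) into a left-linear program.

\begin{lem}
\label{lem:linear}
For every tame $g$ there is a left-linear program $\mc{N}$, without background and with a unary control symbol $\m{start}$, such that for all $j$ some run from $\m{start}(\num{j})$ has length at least $g(j)$, and no lossy run from $\m{start}(\num{j})$ is infinite.
\end{lem}

\begin{proof}
Take a TRS $\mc{R}$ for $g$ from Theorem~\ref{thm:WL}(2), over a fresh signature $\mc{G}$ and with threshold $c$. From $\m{start}(y)$ the program guesses $t \in \TT{G}$, clocked by $\s^{c+2}(y)$, and passes to $\m{down}(t,\nil)$. For $k$-ary $f \in \mc{G}$ and $1 \leqslant i \leqslant k$ it has a data symbol $f_i$ and the instructions
\begin{align*}
\m{down}(f(x_1,\dots,x_k),K) &\to \m{down}(x_i,f_i(x_1,\dots,K,\dots,x_k)) \\
\m{up}(x_i,f_i(x_1,\dots,K,\dots,x_k)) &\to \m{up}(f(x_1,\dots,x_k),K) \\
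\m{up}(x,\nil) &\to \m{down}(x,\nil)
\end{align*}
where the stack $K$ takes the place of $x_i$.

For each rule $\ell \to r$ of $\mc{R}$ the program can pass from $\m{down}(\ell,K)$ to $\m{up}(r,K)$, as follows. It matches the linearization of $\ell$ and stores the values of the variables. Then it repeatedly merges two values $x$ and $y$ that belong to the same variable of $\ell$, until each variable has one value. A merge starts in $\m{cmp}(x,y,\nil)$ and ends in $\m{ret}(z,\nil)$ with result $z$. Omitting the other registers, its instructions are
\begin{align*}
&\m{cmp}(a,a,J) \to \m{ret}(a,J) \qquad\text{for constants $a \in \mc{G}$} \\
&\m{cmp}(f(x_1,\dots,x_k),f(y_1,\dots,y_k),J) \to \m{cmp}(x_1,y_1,F^1) \\
&\m{ret}(z_i,F^i) \to \m{cmp}(x_{i+1},y_{i+1},F^{i+1}) \qquad\text{for $i < k$} \\
&\m{ret}(z_k,F^k) \to \m{ret}(f(z_1,\dots,z_k),J)
\end{align*}
Here $F^i = f^i(z_1,\dots,z_{i-1},J,x_{i+1},y_{i+1},\dots,x_k,y_k)$ with fresh data symbols $f^i$. The program is left-linear. Merging $t$ with $t$ returns $t$, so the program simulates $\mc{R}$ and has the required long run.

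In a lossy run from $\m{start}(\num{j})$, every stack is a chain of symbols $f_i$ or $f^i$ whose other arguments are in $\TT{G}$. The chain ends in $\nil$ or, after a loss, in a term of $\TT{G}$. In the latter case the stack is \emph{broken}. It then stays broken and never passes the test for $\nil$.

An unbroken stack $K$ denotes a context, where $f_i(x_1,\dots,K',\dots,x_k)$ stands for $K'[f(x_1,\dots,\Box,\dots,x_k)]$. Thus $\m{down}(x,K)$ and $\m{up}(x,K)$ denote $K[x]$. Likewise, a configuration of a merge denotes two terms, one formed with the $x_j$ and one with the $y_j$. The displayed instructions preserve the denoted terms, and losses that do not break a stack are $\Emb$ steps on them. So the result of a completed merge is embedded in both inputs. Consequently, a passage from $\m{down}(t,\nil)$ to the next $\m{up}(t',\nil)$ implies $t \emb \cdot \to_\mc{R} \cdot \emb t'$. Since $\mc{R}$ is simply terminating, there are finitely many such passages.

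It remains to see that each phase is finite, also with broken stacks. Descending shrinks the first argument and ascending shrinks the stack. In a merge, consider the total size of the first argument of $\m{cmp}$ and the $x_j$ in the stack. The first two instructions decrease it and nothing increases it. The third instruction can only be followed by one of these two, and the fourth shrinks the stack.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Take $\mc{N}$ from Lemma~\ref{lem:linear}, and let $\mc{G}$ now denote its whole signature. All symbols of $\mc{G}$ are data symbols of $\m{Slow}_g$, which builds the runs of $\mc{N}$ backwards.

For a ground term $t$, let $\rho(t) \in \mathbb{N} \cup \{\infty\}$ be the supremum of the number of $\mc{N}$ steps in sequences from $t$ that consist of $\Emb$ steps and $\mc{N}$ steps at the root. Then $t \emb t'$ implies $\rho(t) \geqslant \rho(t')$, and $\rho(\m{start}(\num{j})) \geqslant g(j)$. Let $d$ exceed the heights of all left-hand sides of $\mc{N}$. Write $t \leadsto t'$ for an $\mc{N}$ step at the root or an $\Emb$ step at depth less than $d$. With $\max \emp = 0$, we claim that
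\begin{equation}
\rho(t) \leqslant 1 + \max\{\,\rho(t') \mid t \leadsto t'\,\} \tag{$\dagger$}
\end{equation}
Let $t \emb \ell\sigma \to_\mc{N} r\sigma$ begin a sequence with $i+1$ steps of $\mc{N}$. As $\ell$ is linear, $\Emb$ steps at function positions of $\ell$ take $t$ to a term $\ell\tau$ with $x\tau \emb x\sigma$ for all variables $x$ of $\ell$. This follows by induction on $\ell$: if $\ell = f(\ell_1,\dots,\ell_k)$, then root steps lead to a subterm $f(t_1,\dots,t_k)$ of $t$ with $t_m \emb \ell_m\sigma$ for all $m$. If no step is needed, then $t \leadsto r\tau \emb r\sigma$ and $\rho(r\tau) \geqslant i$. Otherwise the first step $t \leadsto t'$ satisfies $t' \emb \ell\sigma$, so $\rho(t') \geqslant i+1$. This proves $(\dagger)$.

A \emph{shape} is a linear term obtained from a term in $\TT{G}$ by replacing all subterms at depth $d$ by variables. Up to renaming there are finitely many shapes. If $\pi_1,\dots,\pi_r$ are the $\leadsto$ successors of a shape $\pi$, then by left-linearity those of a ground instance $\pi\sigma$ are exactly $\pi_1\sigma,\dots,\pi_r\sigma$.

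The program $\m{Slow}_g$ keeps a list $L$, initially empty, built with list symbols outside $\mc{G}$. It repeats the following iteration any number of times.
\begin{enumerate}
\item Guess $y \in \TT{G}$ and choose a shape $\pi$, with successors $\pi_1,\dots,\pi_r$.
\item Copy $L$ into registers $y_1,\dots,y_r$, and descend in each to some subterm.
\item In one instruction, match $(y,y_1,\dots,y_r)$ against $(\pi,\pi_1,\dots,\pi_r)$ and set $L$ to $y : L$.
\end{enumerate}
To finish, it matches $L$ against $\m{start}(y) : L'$. It then moves the symbols $\s$ one by one from $y$ to an output register, initially $\m{0}$, until $y = \m{0}$.

In a lossy run, $\rho(L)$ is at most the number of completed iterations. Indeed, $\rho(\nil) = 0$ and losses do not increase $\rho$. If the bound is $k$ at the start of an iteration, then $\rho(y_i) \leqslant k$ in its third part, so $\rho(y) \leqslant k+1$ by $(\dagger)$. Moreover $\rho(y : L) = \max(\rho(y),\rho(L))$, since no rule of $\mc{N}$ contains the new list symbols. The output is a numeral $\num{j}$ such that $L \emb \m{start}(\num{j})$ at the final match. Hence at least $g(j)$ iterations were completed, which proves statement (2).

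By Lemma~\ref{lem:linear}, all $\leadsto$ sequences from $\m{start}(\num{j})$ are finite; note that no control symbol of $\mc{N}$ is left after an $\Emb$ step at the root. The same holds with arbitrary $\Emb$ steps added, so these sequences are bad. Lemma~\ref{lem:control} bounds the size, and hence the number, of the reachable terms by a tame function of $j$. A run without losses can add these terms to $L$ one at a time, each after its successors and $\m{start}(\num{j})$ last, and then output $\num{j}$. Its length is tame in $j$, which proves statement (1).
\end{proof}

\end{document}
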